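# Kemeny's constant of the non-backtracking random walk is smaller on all large graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

Kemeny's constant of a Markov chain is the expected time to reach a state drawn from the stationary distribution. A graph carries two natural chains on its directed edges, the simple random walk and the non-backtracking random walk. Breen, Faught, Glover, Kempton, Knudson and Oveson conjectured that the second has the smaller constant on every sufficiently large graph, and proved this for regular and biregular graphs.

We prove the conjecture, with no assumption on the degrees beyond those needed to define the constant. The difference of the two constants is at least $\frac1{300}\sum_{uv\in E}1/(d_ud_v)$ once the graph has $10^7$ edges. The main tool is an exact formula, derived from a weighted determinant formula of Ihara–Bass type. It expresses the non-backtracking constant through the electrical network with edge resistances $1-1/d_u-1/d_v$.

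## 1 Introduction

### 1.1 Kemeny's constant and backtracking

For an irreducible stochastic matrix $P$, *Kemeny's constant* is
$$K(P)=\sum_{\lambda\ne1}\frac1{1-\lambda},$$
where $\lambda$ runs over the eigenvalues of $P$ with algebraic multiplicity.

Throughout, $G=(V,E)$ is a connected simple graph of minimum degree at least two that is not a cycle. It has $n$ vertices and $m$ edges, and $d_x$ is the degree of $x$. The simple random walk moves from a directed edge to a uniformly chosen directed edge leaving its terminus. The non-backtracking walk does the same but excludes the reversed edge. Both chains are irreducible on the $2m$ directed edges (see [8]). We write $K_{\rm s}$ and $K_{\rm nb}$ for their Kemeny's constants.

The inequality $K_{\rm nb}<K_{\rm s}$ fails for some small graphs, such as $K_4$, $K_5$ and $K_{3,3}$. Breen et al. [4] conjectured that it holds for all graphs with sufficiently many vertices. Our main result proves this. Put
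$$\Xi=\sum_{uv\in E}\frac1{d_ud_v}.$$
If $\Delta$ is the maximum degree, then $\Xi\ge n/(2\Delta)>1/2$.

**Theorem 1.1.** *For every $G$ as above,*
$$K_{\rm s}-K_{\rm nb}\ \ge\ \Big(\frac1{150}-\frac{240}{m}-6\sqrt{\frac2m}\Big)\,\Xi .$$
*In particular, if $m\ge10^7$, then $K_{\rm s}-K_{\rm nb}\ge\Xi/300>0$.*

Since $m>n$, this covers every graph with at least $10^7$ vertices.

**Corollary 1.2.** *If $m\ge10^7$, then $K_{\rm nb}\le\big(1-\frac1{1201\Delta^2}\big)K_{\rm s}$.*

Both lower bounds on the difference have the best possible order. For complete graphs, $K_{\rm s}-K_{\rm nb}\to1$ by [4], while $\Xi\to1/2$ and $K_{\rm s}\sim\Delta^2$.

### 1.2 Earlier work and our approach

Alon, Benjamini, Lubetzky and Sodin [1] compared the mixing rates of the two walks on regular graphs. Neal [12] showed that avoiding backtracking does not increase the asymptotic variance of functions of the current vertex. Hermon [9] compared the recurrence of the two walks through auxiliary reversible chains.

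Breen et al. [4] proved $K_{\rm nb}<K_{\rm s}$ for regular and biregular graphs, with a few exceptions of small order. They also showed that the ratio is asymptotically at most $1-1/d^2$ for $d$-regular graphs with $d$ fixed. Their proofs use Kempton's description [10] of the non-backtracking spectrum in terms of the adjacency spectrum, which is not available for general graphs. Later work treats vertex-space versions of the constant [5] and extremal problems [7].

We do not compute individual eigenvalues. Kemeny's constant is a logarithmic derivative of $\det(I-tP)$. Bass [3] reduced the unweighted form of this determinant to a matrix indexed by vertices. Watanabe and Fukumizu [14] extended the reduction to arbitrary edge weights; see also Watanabe [13, Section 3.3]. We use the block factorization of [13], with a weight for backtracking as in Bartholdi [2]. At $t=1$ the vertex matrix becomes a graph Laplacian, and this gives a formula in terms of resistances.

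The formula shows two competing effects. Forbidding backtracking lowers the resistances, so the walk spreads faster. It also lets the walk circulate around short cycles, which increases $K$. We bound both effects by local test functions.

### 1.3 Overview

Section 2 fixes notation. Section 3 derives the resistance formula, and Section 4 uses it to compare the two walks. Section 5 is a short discussion. The elementary inequalities needed in Section 4 are proved in Appendix A.

## 2 Preliminaries

### 2.1 Walks on directed edges

For $\theta\in[0,1]$ put $\alpha_x=\theta/d_x$. If the directed edge $e$ ends at $x$ and $f$ starts at $x$, set
$$P_\theta(e,f)=\frac{1/d_x-\alpha_x\mathbf 1[f=\bar e]}{1-\alpha_x}.$$
All other entries are zero. Then $P_0$ is the simple walk and $P_1$ is the non-backtracking walk. Every $P_\theta$ is irreducible, so $K(P_\theta)$ is continuous on $[0,1]$.

### 2.2 Electrical networks

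Let $r_e\ge0$ be resistances such that every cycle has positive total resistance. The *energy* of a flow $i$ is $\sum_e r_ei_e^2$. Write $z=1/(2m)$ and $\pi_x=d_xz$. We use two quantities.

* $R_u(r)$ is the least energy of a flow whose net outflow at each vertex $x$ is $\mathbf 1[x=u]-\pi_x$.
* $\kappa_e(r)$ is the maximum of $2i_e-\sum_fr_fi_f^2$ over all circulations $i$.

The energy is positive definite on circulations, so both are continuous in $r$.

Suppose that all $r_e>0$. Let $L$ be the Laplacian with conductances $1/r_e$, and let $g$ be the symmetric matrix with $Lg=I-\pi\mathbf 1^{T}$ and $g\pi=0$. Then $R_u=g_{uu}$, and the effective resistance is $\Omega_{uv}=g_{uu}+g_{vv}-2g_{uv}$. Let $W$ be the sum, over spanning trees, of the products of their conductances. The theorems of Kirchhoff and Foster [11] state that, for $e=uv$,
$$\frac{\partial\log W}{\partial\log(1/r_e)}=\frac{\Omega_{uv}}{r_e}=1-r_e\kappa_e,\qquad\sum_e(1-r_e\kappa_e)=n-1.\tag{1}$$
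The all-minors matrix tree theorem [6] gives, for a vector $\mu$ on $V$,
$$\det(L+\varepsilon\operatorname{diag}\mu)=\varepsilon W\Big(\sum_u\mu_u+\frac\varepsilon2\sum_{u,v}\mu_u\mu_v\Omega_{uv}+O(\varepsilon^2)\Big).\tag{2}$$

## 3 Resistance formula

For an edge $e=uv$ write
$$\sigma_e=\alpha_u+\alpha_v,\qquad\omega_e=\alpha_u\alpha_v,\qquad r_e=1-\sigma_e.$$
Every cycle contains a vertex of degree at least three, so these resistances satisfy the condition of Section 2.2. The aim of this section is the following theorem.

**Theorem 3.1 (Resistance formula).** *For $\theta\in[0,1]$,*
$$K(P_\theta)=2m-n-\theta n(1+z)+\sum_{x\in V}\Big(2\alpha_x+d_xR_x(r)+\alpha_x(1-\alpha_x)\sum_{e\ni x}\kappa_e(r)\Big).$$

### 3.1 Determinant formula of Ihara–Bass type

**Lemma 3.2.** *Let $\theta<1$ and $r_e(t)=r_e+(1-t^2)\omega_e$. Let $L(t)$ be the Laplacian with conductances $t/r_e(t)$, and put*
$$\mu_u(t)=\sum_{v\sim u}\frac{1-(1+t)\alpha_v}{r_{uv}(t)}.$$
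*Then, for $t$ near $1$ and a constant $C\neq0$ independent of $t$,*
$$\det(I-tP_\theta)=C\,\det\big(L(t)+(1-t)\operatorname{diag}\mu(t)\big)\prod_{e\in E}r_e(t).$$

*Proof.* Let $J$ reverse directed edges. Let $A$ multiply each directed edge by the value of $\alpha$ at its terminus, and let $T$ pull back functions on $V$ by the terminus map. With $D=\operatorname{diag}(d_x)$ we have $P_\theta=(I-A)^{-1}(TD^{-1}T^*-A)J$. Hence
$$(I-A)(I-tP_\theta)J=U-tTD^{-1}T^*,\qquad U=(I-A)J+tA.$$
The matrix $U$ is block diagonal. Its block for $e=uv$ has determinant $-r_e(t)$, and this block and its inverse are
$$\begin{pmatrix}t\alpha_u&1-\alpha_u\\1-\alpha_v&t\alpha_v\end{pmatrix},\qquad\frac1{r_e(t)}\begin{pmatrix}-t\alpha_v&1-\alpha_u\\1-\alpha_v&-t\alpha_u\end{pmatrix}.$$
By the identity $\det(I-XY)=\det(I-YX)$,
$$\det(U-tTD^{-1}T^*)=\det U\cdot\det D^{-1}\cdot\det(D-tT^*U^{-1}T).$$
Divide row $u$ of the last matrix by $1-\alpha_u$. Its $(u,v)$ entry becomes $-t/r_{uv}(t)$ for $v\sim u$, and its diagonal entry becomes $\sum_{v\sim u}(1-(1-t^2)\alpha_v)/r_{uv}(t)$. These are the entries of $L(t)+(1-t)\operatorname{diag}\mu(t)$. ∎

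### 3.2 Proof of Theorem 3.1

By continuity we may assume $\theta<1$, so that all $r_e>0$. Put $\varepsilon=1-t$. Then
$$K(P_\theta)-(2m-1)=\sum_{\lambda\ne1}\frac\lambda{1-\lambda}=\frac{d}{d\varepsilon}\Big|_{\varepsilon=0}\log\frac{\det(I-tP_\theta)}{\varepsilon}.$$
We evaluate this by Lemma 3.2 and (2). The factors contribute as follows.

* The product $\prod_e r_e(t)$ contributes $\sum_e2\omega_e/r_e$.
* By (1), the spanning tree sum contributes $-(n-1)-\sum_e(1-r_e\kappa_e)\,2\omega_e/r_e$.
* The total mass $\sum_u\mu_u(t)=\sum_e(2r_e+\varepsilon\sigma_e)/r_e(t)$ equals $2m$ at $\varepsilon=0$. It contributes $z\sum_e(\sigma_e-4\omega_e)/r_e$.

Adding the second term of (2) and writing $\mu=\mu(1)$, we obtain
$$K(P_\theta)=2m-n+2\sum_e\omega_e\kappa_e+z\sum_e\frac{\sigma_e-4\omega_e}{r_e}+\sum_u\mu_ug_{uu}-z\,\mu^Tg\mu.\tag{3}$$

Now $\mu=d+L\alpha$ and $gd=0$. Therefore $\mu^Tg\mu=\sum_{e=uv}(\alpha_u-\alpha_v)^2/r_e$. Since $\sigma_e-4\omega_e-(\alpha_u-\alpha_v)^2=\sigma_er_e$, the two terms of (3) that contain $z$ add up to $z\sum_e\sigma_e=\theta nz$.

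Next put $j_{uv}=(g_{uu}-g_{uv})/r_{uv}$. Then $\sum_{v\sim u}j_{uv}=1-\pi_u$ and $j_{uv}+j_{vu}=1-r_e\kappa_e$. Consequently
$$\begin{aligned}
\sum_u(L\alpha)_ug_{uu}&=\sum_{e=uv}(\alpha_u-\alpha_v)(j_{uv}-j_{vu})\\
&=2\sum_u\alpha_u(1-\pi_u)-\sum_e\sigma_e(1-r_e\kappa_e)\\
&=2\sum_u\alpha_u-2\theta nz-\theta n+\sum_e\sigma_er_e\kappa_e .
\end{aligned}$$
Substitute this in (3) and use $\sigma_er_e+2\omega_e=\alpha_u(1-\alpha_u)+\alpha_v(1-\alpha_v)$. The theorem follows. ∎

**Example.** At $\theta=0$ the formula reads $K_{\rm s}=2m-n+\sum_xd_xR_x(1)$, where $1$ denotes unit resistances. For a $d$-regular graph and $\theta=1$, all resistances equal $1-2/d$, and (1) evaluates $\sum_e\kappa_e$. We obtain
$$K_{\rm nb}=\frac{d-2}{d}K_{\rm s}+2n-\frac nd+\frac1{d-2}.$$
Both identities agree with [4].

## 4 Comparison of the two walks

From now on $\theta=1$. Thus $\alpha_x=1/d_x$, $r_{uv}=1-\alpha_u-\alpha_v$ and $\kappa_e=\kappa_e(r)$. Put
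$$l_u=\alpha_u(1-\alpha_u)\sum_{e\ni u}(\kappa_e-1).$$
Subtracting the two extreme cases of Theorem 3.1 gives
$$K_{\rm s}-K_{\rm nb}=\sum_u\Big(d_u\big(R_u(1)-R_u(r)\big)-\alpha_u+z-l_u\Big).\tag{4}$$

A *branch vertex* is a vertex of degree at least three. A *chain* is a path whose ends are branch vertices and whose interior vertices have degree two. It is *closed* if its ends coincide, and *open* otherwise. The chains partition $E$.

A chain whose ends have degrees $a$ and $b$ has total resistance $1-1/a-1/b\ge1/3$, whatever its length. Let $k_{uw}$ be the number of chains joining distinct branch vertices $u$ and $w$, and let $o_u$ be the number of closed chains at $u$. Put $N_{uw}=d_ud_w-d_u-d_w$. Since $G$ is simple, at most one chain joining $u$ and $w$ has length one, and closed chains have length at least three.

### 4.1 Two lemmas

The first lemma bounds the resistance terms in (4) from below. For a function $\lambda$ on $E$, let
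$$\mathcal E(\lambda)=\sum_{x}\ \sum_{\{e,e'\}\text{ at }x}(\lambda_e-\lambda_{e'})^2$$
be its Dirichlet energy on the line graph. The inner sum runs over unordered pairs of edges at $x$.

**Lemma 4.1.** *Choose a function $\lambda^u:E\to\mathbb R$ for each vertex $u$, and put*
$$Y_u=\alpha_u\Big(2\sum_{e\ni u}\lambda^u_e-\mathcal E(\lambda^u)\Big)-l_u,\qquad\Lambda=\sum_u\sum_e\lambda^u_e.$$
*Then $K_{\rm s}-K_{\rm nb}\ge\sum_uY_u-2\Lambda/m$.*

*Proof.* Fix $u$, and let $i$ be the flow attaining $R_u(1)$. Using the same flow for $R_u(r)$ gives
$$R_u(1)-R_u(r)\ge\sum_x\alpha_x\sum_{e\ni x}i_e^2.$$
The outflows along the edges at $x$ have mean $\alpha_u\mathbf 1[x=u]-z$. Let $f_x(e)$ be the outflow along $e$ minus this mean, and put $\gamma_u=d_u\sum_x\alpha_x\sum_{e\ni x}f_x(e)^2$. Then
$$d_u\big(R_u(1)-R_u(r)\big)\ge\gamma_u+\alpha_u-2z+nd_uz^2.$$
Since $\sum_und_uz^2=nz$, equation (4) yields $K_{\rm s}-K_{\rm nb}\ge\sum_u(\gamma_u-l_u)$.

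For $e=xy$ we have $f_x(e)+f_y(e)=1/m-\alpha_u\mathbf 1[u\in e]$. Write $\lambda=\lambda^u$, and let $\bar\lambda_x$ be its mean over the edges at $x$. Then
$$2\alpha_u\sum_{e\ni u}\lambda_e-\frac2m\sum_e\lambda_e=-2\sum_x\sum_{e\ni x}(\lambda_e-\bar\lambda_x)f_x(e)\le\gamma_u+\alpha_u\sum_xd_x\sum_{e\ni x}(\lambda_e-\bar\lambda_x)^2.$$
The last double sum equals $\mathcal E(\lambda)$, and the lemma follows. ∎

The second lemma bounds the effect of circulation from above.

**Lemma 4.2.**

*(i) Let $u$ be a branch vertex of degree $a$. With $w,w'$ ranging over distinct branch vertices other than $u$,*
$$\begin{aligned}
l_u\le{}&\frac1a\sum_w\Big(\frac{k_{uw}}{3d_w-4-\frac1{a-1}}+\frac{2k_{uw}(k_{uw}-1)}{3N_{uw}}\Big)\\
&+\sum_{\{w,w'\}}\frac{8\,k_{uw}k_{uw'}k_{ww'}}{9a(a-1)N_{ww'}}+\frac{4(a-1)\,o_u}{a^2(a-2)}.
\end{aligned}$$

*(ii) Every edge has $\kappa_e\le3$. On a closed chain at a vertex of degree $a$, we have $\kappa_e\le a/(a-2)$. On an open chain with ends $u,w$ of degrees $a,b$, we have $\kappa_e\le\bar\kappa$, where*
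$$\bar\kappa=\begin{cases}9/5&\text{if }a=b=3\text{ and }k_{uw}\le2,\\[2pt]
\Big[\big(1-\frac1a-\frac1b\big)\big(1+\frac1{2(a-1)}+\frac1{2(b-1)}\big)\Big]^{-1}&\text{otherwise.}\end{cases}$$

*Proof.* For an antisymmetric edge function $\psi$, let $\mathcal Q(\psi)$ be the maximum of $2\sum_e\psi_ei_e-\sum_er_ei_e^2$ over circulations. This is a quadratic form in $\psi$, and $\mathcal Q(\delta_e)=\kappa_e$.

A circulation is constant along each chain and is orthogonal to gradients. Hence, for any potential $\varphi$ on the branch vertices,
$$\mathcal Q(\psi)\le\sum_{\text{chains }C}\frac{\big(\psi(C)+\varphi(\text{start of }C)-\varphi(\text{end of }C)\big)^2}{r(C)},\tag{5}$$
where $\psi(C)$ and $r(C)$ are the sums along $C$.

(i) Put $\alpha=1/a$ and orient the edges at $u$ outward. Adding a constant to $\psi$ on these edges does not change $\mathcal Q$. Thus $\sum_{e\ni u}\kappa_e=\langle\mathcal Q(\psi)\rangle$, where $\langle\cdot\rangle$ denotes the sum over the $a$ vectors $\psi=\delta_e-\alpha\sum_{f\ni u}\delta_f$ with $e\ni u$. For edges $e,f$ at $u$ we have $\langle\psi_e\psi_f\rangle=\mathbf 1[e=f]-\alpha$.

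For a branch vertex $w\neq u$ of degree $b$, write $k=k_{uw}$ and
$$\rho=1-\frac1a-\frac1b,\qquad\hat c=\Big(\frac23-\frac1b\Big)^{-1},\qquad\zeta=\frac1{(b-1)\hat c},\qquad\nu_w=\frac\zeta{\rho+\zeta}.$$
A direct computation, using $a/(a-1)\le3/2$, gives
$$\rho+\zeta=1-\alpha-\frac1{3(b-1)},\qquad\nu_w\le\frac2{3b(1-\alpha)}.\tag{6}$$
Take $\varphi(u)=0$. Let $\varphi(w)$ be $\nu_w$ times the sum of $\psi$ over the $k$ chains from $u$ to $w$. Then
$$\langle\varphi(w)^2\rangle=\nu_w^2k(1-k\alpha),\qquad\langle\varphi(w)\varphi(w')\rangle=-\alpha\nu_w\nu_{w'}k_{uw}k_{uw'}.$$

Every open chain at $w$ has conductance at most $\hat c$. Consider in (5) the chains from $u$ to $w$, together with the terms $\varphi(w)^2$ from the other open chains at $w$. They contribute at most
$$\frac{k(1-\alpha)}\rho-k(1-k\alpha)\Big[\frac{2\nu_w}\rho-\nu_w^2\Big(\frac k\rho+(b-k)\hat c\Big)\Big].$$
Since $k/\rho+(b-k)\hat c\le1/\rho+1/\zeta=1/(\rho\nu_w)$, this is at most
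$$\frac{k(1-\alpha)}{\rho+\zeta}+\frac{k(k-1)\alpha\nu_w}\rho.$$

The cross term of a chain $C$ from $w$ to $w'$ is $2\alpha\nu_w\nu_{w'}k_{uw}k_{uw'}/r(C)$. Each closed chain at $u$ contributes $2/(1-2\alpha)$, and the other closed chains contribute zero. Add these terms, subtract $a=\sum_wk_{uw}+2o_u$, multiply by $\alpha(1-\alpha)$, and apply (6). This gives (i).

(ii) The choice $\varphi=0$ gives $\kappa_e\le1/r(C)$ for $e\in C$, which proves the first two bounds.

Let $C$ be open and oriented from $u$ to $w$. Take $\varphi(u)=-x$, $\varphi(w)=y$, and $\varphi=0$ elsewhere. A chain parallel to $C$ contributes $(x+y)^2/\rho\le2(x^2+y^2)/\rho$. Any other open chain at $u$ has resistance at least $2/3-1/a\ge\rho/2$, and the same holds at $w$. Therefore
$$\kappa_e\le\frac1\rho\min_{x,y}\big[(1-x-y)^2+2(a-1)x^2+2(b-1)y^2\big],$$
which is the general value of $\bar\kappa$. If $a=b=3$ and $k_{uw}\le2$, then $x=y=1/5$ in (5) gives $\kappa_e\le9/5$. ∎

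### 4.2 Choice of the test functions

**Branch vertices.** Let $u$ have degree $a$. For a branch vertex $w$ of degree $b$ with $k=k_{uw}\ge1$, put
$$s_{uw}=\begin{cases}1/(a+b-2)&\text{if }k=1,\\1/(a+b-4)&\text{if }k\ge2.\end{cases}$$
Let $\lambda^u=s_{uw}$ on all edges of the chains joining $u$ and $w$. Let $\lambda^u=1/(a-2)$ on the closed chains at $u$, and $\lambda^u=0$ elsewhere.

Expand $2\sum_{e\ni u}\lambda^u_e-\mathcal E(\lambda^u)$. Writing $s=s_{uw}$, the chains to $w$ contribute
$$2ks-k(a+b-2k)s^2\ \ge\ \frac k{a+b-2}+\frac{2k(k-1)}{(a+b-4)(a+b-2)}.$$
For $k=1$ this is an equality. For $k\ge2$ it follows because the left side equals $ks+2k(k-2)s^2$. Each closed chain contributes $2/(a-2)$, and all cross terms are non-negative. Hence
$$\begin{aligned}
Y_u+l_u\ge{}&\frac1a\sum_w\Big(\frac{k_{uw}}{a+d_w-2}+\frac{2k_{uw}(k_{uw}-1)}{(a+d_w-4)(a+d_w-2)}\Big)\\
&+\frac2a\sum_{\{w,w'\}}k_{uw}k_{uw'}s_{uw}s_{uw'}+\frac{2o_u}{a(a-2)}.
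\end{aligned}\tag{7}$$

**Interior vertices of open chains.** For $t_1,t_2>0$ let
$$h(t_1,t_2)=\max_{y_1,y_2}\Big(2y_1+2y_2-(y_1-y_2)^2-\frac{y_1^2}{t_1}-\frac{y_2^2}{t_2}\Big)=\frac{t_1+t_2+4t_1t_2}{1+t_1+t_2}.$$
The maximizers are positive and have sum $h(t_1,t_2)$. Moreover,
$$\frac{\partial h}{\partial t_2}=\frac{(1+2t_1)^2}{(1+t_1+t_2)^2}\ge\frac14\qquad(t_2\le1).\tag{8}$$

Let $x$ be an interior vertex with neighbours $v_1,v_2$, and take $t_j=1/(d_{v_j}-1)$. Let $\lambda^x$ equal the maximizer $y_j$ on $xv_j$, and zero elsewhere. Then $Y_x=\frac12\big(h(t_1,t_2)-\kappa_e+1\big)$ for either edge $e$ at $x$.

If the ends of the chain have degrees $a$ and $b$, put
$$S=\tfrac12\Big(h\big(\tfrac1{a-1},\tfrac1{b-1}\big)-\bar\kappa+1\Big).\tag{9}$$
By Lemma 4.2(ii), $Y_x\ge S$ when the chain has length two. On a longer chain, $x$ has a neighbour of degree two, so (8) gives $Y_x\ge S+1/16$. Lemma A.3 shows that $S\ge0$. Thus an open chain of length $\ell\ge2$ satisfies
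$$\sum_{x\text{ interior}}Y_x\ge S+\frac{\ell-2}{16}.\tag{10}$$

**Interior vertices of closed chains.** Let the chain have length $\ell$ and be based at a vertex of degree $a$. By Lemma 4.2(ii), each interior vertex $x$ has $l_x\le1/(a-2)$.

If $\ell\le8$, take $\lambda^x=1/(a-2)$ on the chain and zero elsewhere. Then add $1/2$ on one edge at $x$ whose ends both have degree two. This gives $Y_x+l_x=1/(a-2)+1/4$, so $Y_x\ge1/4$.

If $\ell\ge9$, there are consecutive edges $e_0,\dots,e_4$ of the chain such that $e_0$ and $e_1$ meet at $x$, and all ends of $e_1,\dots,e_4$ have degree two. Let $(y_1,y_2)$ be the maximizer for $h(\frac1{a-1},4)$. Take $\lambda^x=y_1$ on $e_0$, $\lambda^x=(5-j)y_2/4$ on $e_j$ for $1\le j\le4$, and zero elsewhere. Then
$$Y_x\ge\frac{4a+13}{2(5a-4)}-\frac1{a-2}\ge\frac18.$$
Indeed, the middle expression is $3/22$ at $a=3$, and it is at least $0.4+1.62/a-2/a$ for $a\ge4$.

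In both cases $\sum_e\lambda^x_e\le9$.

### 4.3 Proof of Theorem 1.1

For a chain $C$, let $\Xi(C)$ be the part of $\Xi$ coming from its edges. If $C$ has length $\ell$ and its ends have degrees $a$ and $b$, then
$$\Xi(C)=\frac1{ab}\quad(\ell=1),\qquad\Xi(C)=\frac1{2a}+\frac1{2b}+\frac{\ell-2}4\quad(\ell\ge2).\tag{11}$$

**Step 1: $\sum_uY_u\ge\Xi/150$.** We combine (7) with Lemma 4.2(i), add the interior vertices, and distribute the resulting terms among the chains.

A closed chain at a vertex of degree $a$ receives from its base the amount
$$\frac2{a(a-2)}-\frac{4(a-1)}{a^2(a-2)}=-\frac2{a^2}\ge-\frac29.$$
From its interior it receives at least $(\ell-1)/4$ if $3\le\ell\le8$, and at least $(\ell-1)/8$ if $\ell\ge9$. The total exceeds $\ell/600\ge\Xi(C)/150$.

Now let $u,w$ be branch vertices of degrees $a\le b$ with $k=k_{uw}\ge1$. Write $\sigma=1/a+1/b$ and $N=ab-a-b$. We assign to this pair:

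* the terms indexed by $w$ at $u$, and by $u$ at $w$;
* the terms indexed by $\{u,w\}$ at every other branch vertex $x$;
* the values $Y_x$ of the interior vertices of its $k$ chains.

All terms that remain unassigned are non-negative. Define
$$\begin{aligned}
F&=\frac{a+b}{a+b-2}-\frac b{3b-4-\frac1{a-1}}-\frac a{3a-4-\frac1{b-1}},\\
\Gamma&=\sum_xk_{xu}k_{xw}\Big(\frac8{9d_x(d_x-1)N}-\frac{2s_{xu}s_{xw}}{d_x}\Big),\\
\Theta&=\frac{2k\sigma}{(a+b-4)(a+b-2)}-\frac{18k\sigma+8(a-k)}{27N},
\end{aligned}\tag{12}$$
where $x$ runs over the branch vertices joined by chains to both $u$ and $w$.

The negative term in $\Gamma$ occurs $k$ times in Lemma 4.2(i). For the other $k-1$ occurrences we use
$$\sum_x\frac{k_{xu}k_{xw}}{d_x(d_x-1)}\le\sum_x\frac{k_{xu}}{d_x}\le\frac{a-k}3.$$
Together with (10), this shows that the pair receives at least
$$\Big(\frac{kF}{ab}-\Gamma\Big)+(k-1)\Theta+\sum_{C:\ \ell(C)\ge2}\Big(S+\frac{\ell(C)-2}{16}\Big).\tag{13}$$
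The last sum runs over chains joining $u$ and $w$, and it has $k-1$ or $k$ terms.

By Lemmas A.1 and A.2, the first bracket is at least $1/(150ab)$. By Lemma A.3, both $S$ and $S+\Theta$ are at least $\sigma/300$, unless $a=b=k=3$. In that case $S=0$ and $(k-1)\Theta=1/9\ge3\sigma/300$. Comparing with (11), we see that (13) is at least $\frac1{150}\sum_C\Xi(C)$, summed over the $k$ chains. This completes Step 1.

**Step 2: $\Lambda\le120\,\Xi+3\sqrt{m\Xi}$.** We bound the total mass that the test functions place on a chain $C$ with end degrees $a$ and $b$. Note that $s_{uw}\le3/(a+b)\le1/2$.

* If $\ell=1$, the mass is $2s_{uw}\le3\sqrt{\Xi(C)}$.
* If $\ell=2$, it is $4s_{uw}+h(\frac1{a-1},\frac1{b-1})\le3\sigma+3\sigma=12\,\Xi(C)$.
* If $\ell\ge3$, the branch vertices place at most $\ell$, and each interior vertex places at most $9$. The mass is at most $10\ell\le120\,\Xi(C)$.

The Cauchy–Schwarz inequality over the chains of length one completes Step 2.

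Lemma 4.1 now gives
$$K_{\rm s}-K_{\rm nb}\ge\frac\Xi{150}-\frac{240\,\Xi}m-6\sqrt{\frac\Xi m}.$$
Since $\Xi>1/2$, we have $\sqrt{\Xi/m}\le\Xi\sqrt{2/m}$, and the first assertion follows. For $m\ge10^7$ the coefficient of $\Xi$ exceeds $0.0039>1/300$. ∎

### 4.4 Proof of Corollary 1.2

Put $\delta=K_{\rm s}-K_{\rm nb}$ and $K_V=\sum_xd_xR_x(1)$. Since $r_e\le1-2/\Delta$ and $\kappa_e\le3$, equation (4) gives $\delta\ge2K_V/\Delta-2n$. Theorem 1.1 gives $n\le600\Delta\delta$. Therefore
$$K_{\rm s}=K_V+2m-n\le\tfrac12\Delta\delta+2\Delta n\le1201\Delta^2\delta.\qquad∎$$

## 5 Discussion

We expressed the non-backtracking Kemeny's constant of an arbitrary graph through an electrical network, and used this expression to prove the conjecture of [4]. The bound $\sum_uY_u\ge\Xi/150$ holds for graphs of every size. The size enters only through the term $2\Lambda/m$ of Lemma 4.1, which comes from the stationary distribution acting as a sink. Some such correction is necessary: for $K_4$, equation (4) gives $K_{\rm s}-K_{\rm nb}=-5/6$.

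We have not optimized the constants, and the threshold $10^7$ is presumably far too large. Theorem 1.1 shows that only finitely many graphs satisfy $K_{\rm nb}\ge K_{\rm s}$, but it does not list them. It would also be interesting to know whether the least value of $K_{\rm s}-K_{\rm nb}$ on $n$ vertices tends to $1$, the limit for complete graphs.

## Appendix A Elementary inequalities

Let $3\le a\le b$ be integers, and keep the notation of (9) and (12).

**Lemma A.1.** *We have $F\ge1/15$, and $F=1/6$ when $a=b=3$.*

*Proof.* The second term of $F$ is at most $b/(3b-\frac92)=\frac13+\frac1{2b-3}$. Hence
$$F\ge\frac23+\Big(\frac2{a+b-2}-\frac1{2b-3}\Big)-\frac a{3a-4-\frac1{b-1}},$$
and the bracket is non-negative. If $a\ge4$, the last fraction is at most $8/15$.

If $a=3$, the last fraction equals $\frac35+\frac3{5(5b-6)}$. The bracket is then
$$\frac{3b-7}{(b+1)(2b-3)}\ge\frac1{2(2b-3)}\ge\frac3{5(5b-6)}.$$
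So $F\ge1/15$ in both cases. The value at $a=b=3$ follows by substitution. ∎

**Lemma A.2.** *We have $ab\,\Gamma\le F-1/150$.*

*Proof.* Put $A=a-1$, $B=b-1$ and $Q=AB$, so that $N=Q-1$. Since $k\ge1$, we have $\sum_xk_{xu}\le A$ and $\sum_xk_{xw}\le B$. Let $\eta_x$ be the bracket in the definition of $\Gamma$, and put $c=d_x-1$. We will use the inequality
$$c^{-2}-Mc^{-3}\le\frac4{27M^2}\qquad(c,M>0).\tag{14}$$

*Case 1: $(a,b)\ne(3,3)$.* Here $Q\ge6$ and $A+B\le2+Q/2$. Also
$$\eta_x\le\frac8{9N(c+1)}\Big(\frac1c-\frac{9N}{4(c+A)(c+B)}\Big).$$
If $2\le c\le Q-1$, then
$$\frac{(c+A)(c+B)}c=c+\frac Qc+A+B\le\frac{3Q}2+\frac{11}5\le\frac{9N}4,$$
so $\eta_x\le0$. If $c\ge Q$, then $(c+A)(c+B)\le2c^2$, and (14) with $M=9N/8$ gives $\eta_x\le\frac4{27}\big(\frac8{9N}\big)^3$. Therefore
$$ab\,\Gamma\le\frac4{27}\Big(\frac89\Big)^3\frac{ab}N\cdot\frac Q{N^2}\le\frac4{27}\Big(\frac89\Big)^3\cdot\frac{12}5\cdot\frac6{25}<\frac3{50}=\frac1{15}-\frac1{150}.$$

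*Case 2: $a=b=3$.* For $d=d_x$,
$$9\eta_x\le\frac8{3d(d-1)}-\frac{18}{d(d+1)^2}\le\frac5{72}.$$
The last inequality is checked directly for $3\le d\le6$. For $d\ge7$ the first term alone is below $5/72$. So if $\sum_xk_{xu}k_{xw}\le2$, then $9\Gamma\le5/36$.

Otherwise there is a single $x$, and $k_{xu}=k_{xw}=2$. Then $s_{xu}=s_{xw}=1/c$, and (14) with $M=27/4$ gives $9\eta_x<1/100$. Hence $9\Gamma<1/25$. In both situations $9\Gamma<\frac16-\frac1{150}$. ∎

**Lemma A.3.** *If $a=b=k=3$, then $S=0$ and $\Theta=1/18$. In every other case $S\ge\sigma/300$, and also $S+\Theta\ge\sigma/300$ when $2\le k\le a$.*

*Proof.* Substitution gives the first assertion, and gives $S=1/10$ when $a=b=3$ and $k\le2$.

Suppose $(a,b)\ne(3,3)$. Put $t_1=1/(a-1)$, $t_2=1/(b-1)$, $\tau=t_1+t_2$ and $q=t_1t_2$. Then $\tau\ge\sigma$, and (9) becomes
$$2(1-q)S=\frac{\tau+qX}{(1+\tau)(2+\tau)},\qquad X=4-(\tau+4q)(2+\tau)-\tau(1+\tau).\tag{15}$$
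We have $\tau\le5/6$ and $q\le\tau/5$. Thus $X\ge-16/9$, and (15) gives $S\ge\tau/17$. It remains to bound $S+\Theta$.

*Case 1: $b\ge9$.* Now $\tau\le5/8$ and $q\le1/16$, so $X>0$. Also $\sigma\le4/9$, so
$$\Theta\ge-\frac{8a}{27N}=-\frac{8t_2(1+t_1)}{27(1-q)}.$$
Combining this with (15), we get
$$2(1-q)(S+\Theta)\ge\frac{\tau\,(1-\frac{16}{27}\Psi)}{(1+\tau)(2+\tau)},\qquad\Psi=\frac{t_2(1+t_1)(1+\tau)(2+\tau)}\tau.$$
The function $\Psi(t_1,t_2)$ increases in $t_2$. If $t_1\le1/8$, then
$$\Psi\le\Psi(t_1,t_1)\le\Psi(\tfrac18,\tfrac18)=\tfrac{405}{256}.$$
If $t_1\ge1/8$, then $\Psi\le\Psi(t_1,\frac18)$. This is convex in $t_1\in[\frac18,\frac12]$ and is less than $1.3$ at $t_1=\frac12$, so again $\Psi\le405/256$. Thus $1-\frac{16}{27}\Psi\ge\frac1{16}$, and $S+\Theta\ge\sigma/140$.

*Case 2: $b\le8$.* Here $(a+b-4)(a+b-2)\le9N$ and $18\sigma-8\le6\sigma$. So $\Theta$ is non-decreasing in $k$, and it suffices to take $k=2$. The following table lists $\lfloor10^4(S+\Theta)\rfloor$ at $k=2$, obtained by substitution in (9) and (12).

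| | $b=3$ | $4$ | $5$ | $6$ | $7$ | $8$ |
|---|---|---|---|---|---|---|
| $a=3$ | 382 | 27 | 228 | 329 | 391 | 433 |
| $4$ | | 92 | 286 | 368 | 411 | 437 |
| $5$ | | | 218 | 304 | 348 | 373 |
| $6$ | | | | 237 | 283 | 310 |
| $7$ | | | | | 229 | 257 |
| $8$ | | | | | | 214 |

The smallest value, at $(a,b)=(3,4)$, is $\frac{58}{935}+\frac7{45}-\frac{29}{135}>0.0027$. All values exceed $1/450\ge\sigma/300$. ∎

## References

1. N. Alon, I. Benjamini, E. Lubetzky and S. Sodin. Non-backtracking random walks mix faster. *Commun. Contemp. Math.* 9 (2007), 585–603.
2. L. Bartholdi. Counting paths in graphs. *Enseign. Math.* 45 (1999), 83–131.
3. H. Bass. The Ihara–Selberg zeta function of a tree lattice. *Internat. J. Math.* 3 (1992), 717–797.
4. J. Breen, N. Faught, C. Glover, M. Kempton, A. Knudson and A. Oveson. Kemeny's constant for nonbacktracking random walks. *Random Structures Algorithms* 63 (2023), 343–363.
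5. J. Breen, M. Kempton, A. Knudson and M. Shumway. On defining Kemeny's constant for non-backtracking random walks. arXiv:2510.06650, 2025.
6. S. Chaiken. A combinatorial proof of the all minors matrix tree theorem. *SIAM J. Algebraic Discrete Methods* 3 (1982), 319–329.
7. Extremal problems for nonbacktracking Kemeny's constant. arXiv:2612.12817, 2026.
8. C. Glover and M. Kempton. Some spectral properties of the non-backtracking matrix of a graph. *Linear Algebra Appl.* 618 (2021), 37–57.
9. J. Hermon. Reversibility of the non-backtracking random walk. *Ann. Inst. Henri Poincaré Probab. Stat.* 55 (2019).
10. M. Kempton. Non-backtracking random walks and a weighted Ihara's theorem. *Open J. Discrete Math.* 6 (2016), 207–226.
11. R. Lyons and Y. Peres. *Probability on Trees and Networks.* Cambridge University Press, 2016.
12. R. M. Neal. Improving asymptotic variance of MCMC estimators: non-reversible chains are better. Technical report, University of Toronto, 2004.
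13. Y. Watanabe. *Discrete geometric analysis of message passing algorithm on graphs.* Ph.D. thesis, The Graduate University for Advanced Studies, 2010. arXiv:1004.4942.
14. Y. Watanabe and K. Fukumizu. Graph zeta function in the Bethe free energy and loopy belief propagation. *Advances in Neural Information Processing Systems* 22, 2009.
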